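\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\map}{\dashrightarrow}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1.}\ }

\begin{document}

\title[Cubic fourfolds of discriminant 26 and 38]{Linear algebra and the rationality of cubic fourfolds of discriminant 26 and 38}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Russo and Staglian\`o proved, with the help of computer algebra, that the cubic fourfolds in the Hassett divisors $\mathcal C_{26}$ and $\mathcal C_{38}$ are rational. We give a proof that can be checked entirely by hand. In both cases a birational map from a general cubic to $\p^4$ is obtained by solving four linear equations in five unknowns.
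\end{abstract}

\maketitle

\section*{Introduction}

It is still unknown which smooth complex cubic hypersurfaces $X\subset\p^5$ are rational. Let $h$ be the hyperplane class. In the moduli space of cubic fourfolds, let $\mathcal C_d$ be the locus where $H^{2,2}(X,\mathbb Z)$ has a saturated sublattice of rank two and discriminant $d$ containing $h^2$. The work of Hassett \cite{Ha} and Kuznetsov \cite{Ku} singled out the values $d=14,26,38,42,\dots$, for which $X$ has an associated K3 surface. Rationality is known for these four values \cite{Fa,RS1,RS3}. The very general cubic fourfold is irrational \cite{KKPY}, and the same has been announced for the very general member of $\mathcal C_d$ when $d$ is a large term of this sequence \cite{OA}. We give a new proof of the main result of Russo and Staglian\`o in \cite{RS1}.

\begin{main}
All cubic fourfolds belonging to $\mathcal C_{26}$ or to $\mathcal C_{38}$ are rational.
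\end{main}

The idea of \cite{RS1}, which we keep, is to find a surface $S$ in a general member of $\mathcal C_d$ together with a \emph{congruence}: a family of curves, one through a general point of $\p^5$, meeting the cubics through $S$ in a single moving point. For $d=26$ the congruence of \cite{RS1} comes from a degenerate Cremona transformation of $\p^6$, and a Macaulay2 computation shows that the cubics involved fill out the divisor. For $d=38$ the congruence is found by computing the lines on a fivefold of degree 20 in $\p^9$. Its base is proved rational by computing a nodal cubic through $S$, and the description of the divisor is a computer-assisted result of Nuer \cite{Nu}. The later proofs use quintics singular along $S$, as suggested by Koll\'ar \cite{RS2}, or trisecant flops \cite{RS3}. They also depend on machine computations, and we know of no earlier proof that does not.

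For $d=26$ we work with the 3-nodal septic scrolls of Farkas and Verra \cite{FV}, and for $d=38$ with Nuer's surfaces of degree 10. That both have congruences is stated in \cite{RS1,RS2}. What is new here is the construction, in which the base of the congruence is $\p^4$ from the start. For $d=26$ we attach to a point of $\p^5$ four linear forms on a five-dimensional space of equations of the scroll, and take their common zero. For $d=38$ we attach to it five quaternions, and take the linear relation among them. The normal bundle computations of \cite{Nu,RS1} are replaced by one vanishing statement that does not involve the cubic.

No result of \cite{FV,Nu,RS1,RS2,RS3} is assumed. Besides textbook material we use two general facts, as \cite{RS1} does.
\begin{itemize}
\item[(A)] If $\mathcal C_d$ is not empty, it is an irreducible divisor \cite[Theorem 1.0.1]{Ha}. Thus its members form an irreducible subvariety of dimension 54 in $|\OO_{\p^5}(3)|=\p^{55}$.
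\item[(B)] In a smooth projective family over a complex variety, the locus of rational fibres is a countable union of closed subsets (\cite{dFF} and \cite[Theorem 1]{KT}).
\end{itemize}

\section{Rationality via congruences parametrized by $\p^4$}

A \emph{node} of a surface is a point obtained by identifying two smooth points; its Zariski tangent space has dimension four. The following lemma provides the equations of both our surfaces.

\begin{lem}\label{emb}
Let $S$ be an integral projective surface with at most nodes. Let $H$ be an ample, globally generated line bundle on $S$ with
\[
h^0(H)=6,\qquad h^1(H)=h^2(\OO_S)=0,\qquad \chi(2H)=21 .
\]
Suppose that the image of $S$ in $\p^5$ lies on no quadric. Then $H$ embeds $S$ and $\I_S$ is $3$-regular. In particular $\I_S(3)$ is globally generated and $h^0(\I_S(3))=56-\chi(3H)$. A general cubic through $S$ is smooth.
\end{lem}

\begin{proof}
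The map $\varphi:S\to\p^5$ is finite and $\varphi_*\OO_S$ is 2-regular. By \cite[Lecture 14]{Mum}, $h^0(kH)=\chi(kH)$ for $k\ge1$, and $H^0(H)\otimes H^0(kH)\to H^0((k+1)H)$ is onto for $k\geq2$. The injection $S^2H^0(H)\to H^0(2H)$ is bijective, since both sides have dimension 21. Hence $H^0(H)$ generates the section ring, $\varphi$ is an embedding, and $H^1(\I_S(2))=0$. Together with $h^1(H)=h^2(\OO_S)=0$, this is 3-regularity.

A general cubic through $S$ is smooth outside $S$ by Bertini's theorem. On the smooth locus of $S$ its differential is a general member of a space of sections generating the rank three bundle $\I_S/\I_S^2(3)$, so it has no zeros. At a node the differential is nonzero because the tangent space of $S$ has dimension four.
\end{proof}

For such a surface let $\delta$ be the number of nodes and $\widetilde S$ the normalization, with canonical class $K$. Let $N$ be the normal bundle of the immersion $\nu:\widetilde S\to\p^5$. If $\widetilde S$ is rational, the Euler sequence and Riemann--Roch give
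\begin{equation}\label{chi}
\chi(N)=6\chi(\widetilde S,H)+9-2K^2 .
\end{equation}
If $X\supset S$ is a smooth cubic, the double point formula \cite[Theorem 9.3]{Fu} computes the self-intersection of $S$ in $X$. It shows that $\langle h^2,S\rangle$ has discriminant
\begin{equation}\label{disc}
d=3\bigl(6H^2+3H\cdot K+K^2-c_2(\widetilde S)+2\delta\bigr)-(H^2)^2 .
\end{equation}
The next statement combines the congruence principle of \cite{RS1} with a parameter count of the kind used in \cite{Nu}.

\begin{thm}\label{crit}
Consider an irreducible family of surfaces $S\subset\p^5$ as in Lemma \ref{emb}, with fixed numerical invariants and of dimension at least $\chi(N)-\delta$. Suppose that the integer $d$ in \eqref{disc} is squarefree and that a general member satisfies the following conditions.
\begin{enumerate}
\item[(i)] There are a smooth projective family $B$ of rational curves over a dense open subset of $\p^4$ and a birational map $B\map\p^5$ such that, on a general curve of the family, the moving part of $|\I_S(3)|$ is the complete linear system of degree one.
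\item[(ii)] $H^1(N(-3H))=0$.
\end{enumerate}
Then all cubic fourfolds in $\mathcal C_d$ are rational.
\end{thm}

\begin{proof}
Shrink the family so that all its members satisfy (i) and (ii). For a general cubic $X\supset S$, the moving points cut by $X$ form a rational section of $B$ over $\p^4$. On a fixed general curve this point is general, so the section meets the open set where $B\map\p^5$ is an isomorphism. It is therefore mapped birationally onto $X$, and $X$ is rational.

Now let $X\supset S$ be any smooth cubic. It belongs to $\mathcal C_d$ because $d$ is squarefree. The normal bundle $N_X$ of $\widetilde S\to X$ fits into
\[
0\to N_X\to N\to\OO_{\widetilde S}(3H)\to0 .
\]
It has rank two and determinant $K+3H$, so $h^1(N_X)=h^1(N_X(-3H))$ by Serre duality. By (ii) and the sequence twisted by $-3H$, this number is at most $h^0(\OO_{\widetilde S})=1$. Thus the surfaces of the family lying on $X$ depend on at most $h^0(N_X)\le\chi(N_X)+1$ parameters.

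The pairs $S\subset X$ with $X$ smooth form an irreducible variety of dimension at least
\[
(\chi(N)-\delta)+\bigl(55-\chi(\widetilde S,3H)+\delta\bigr)=55+\chi(N_X).
\]
Its image in $\p^{55}$ has dimension at least 54, so it is dense in the variety of (A). The pairs with $X$ rational cannot lie in countably many proper closed subsets, since for each $S$ they contain a dense open subset of $|\I_S(3)|$. Hence one of the closed sets in (B) contains the whole image, and with it every cubic in $\mathcal C_d$.
\end{proof}

\begin{rmk}
The bound $h^1(N_X)\le1$ is an elementary counterpart of Serre duality in Kuznetsov's K3 category \cite{Ku}. Nuer \cite{Nu} observed that this category contains $\I_{S/X}(2)$ for his surfaces of degree 10.
\end{rmk}

\section{Rationality of cubics in $\mathcal C_{26}$ via binary quadratic forms}

Let $\pi:\widetilde S\to\p^1$ be the ruled surface with $\pi_*\OO(H)=\E=\OO(3)\oplus\OO(4)$, and let $F$ be the class of a fibre. Then
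\[
H^2=7,\qquad K=-2H+5F,\qquad h^0(H-kF)=9-2k\quad(0\le k\le4).
\]
Choose six general points $y_i,y_i'$ ($i=1,2,3$), lying over $a_i,a_i'\in\p^1$. Identify $y_i$ with $y_i'$, and identify the fibres of $\OO(H)$ at these points by a general isomorphism. We obtain a surface $S=S_{26}$ with three nodes $n_i$ and an ample line bundle $H$. The space $V=H^0(S,H)$ has codimension three in $H^0(\widetilde S,H)$, and the numerical hypotheses of Lemma \ref{emb} hold.

\begin{thm}\label{t26}
The line bundle $H$ embeds $S_{26}$ in $\p^5$, and these surfaces satisfy the hypotheses of Theorem \ref{crit} with $d=26$. Hence all cubics in $\mathcal C_{26}$ are rational.
\end{thm}

\begin{proof}
Let $R_n$ be the space of binary forms of degree $n$ in $\tau_0,\tau_1$. The forms $b_i\in R_2$ with roots $a_i,a_i'$ are a basis of $R_2$. Put $s_k=\pi^*\tau_k$, so that $\Delta=s_0\tau_1-s_1\tau_0$ is the equation of the graph of $\pi$ in $\widetilde S\times\p^1$. We view the elements of $V\otimes R_n$ as sections on $\widetilde S\times\p^1$ and note:
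\begin{equation}\label{div}
\text{if $g=\Delta^kG\in V\otimes R_n$ and $n<2k$, then $G(y_i,\cdot)=G(y_i',\cdot)=0$.}
\end{equation}
Indeed, under the gluing $g(y_i,\cdot)=g(y'_i,\cdot)$, and this form of degree $n$ has two $k$-fold roots.

\step{Step 1: the embedding}
Let $\K$ be the kernel of $V\otimes\OO_{\p^1}\to\E$. The sections of $\K(n)$ are the multiples of $\Delta$ in $V\otimes R_n$, so $h^0(\K)=0$. The six points lie on a unique curve $\Gamma=\{\gamma=0\}\in|H-F|$, which is a smooth section of $\pi$. By \eqref{div}, $H^0(\K(1))$ is spanned by
\[
\Delta\gamma=t_0\tau_1-t_1\tau_0,\qquad t_k=\gamma s_k\in V .
\]
Thus $\K$ has rank at least four, one summand $\OO(-1)$, and all other summands of degree at most $-2$. The image of $V\otimes\OO$ in $\E$ then has degree at least 7, so it equals $\E$. Hence $V$ has no base points and
\begin{equation}\label{K}
\K\simeq\OO(-1)\oplus\OO(-2)^{\oplus3}.
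\end{equation}

Suppose that $Q\in S^2V$ vanishes on $S$. The restriction $V/\langle t_0,t_1\rangle$ of $V$ to $\Gamma$ consists of the binary sextics satisfying the three gluing conditions. After division by $b_1b_2b_3$ it has, in an affine coordinate $s$, the basis
\[
1,\qquad u_i=\frac1{s-a_i}+\frac{\kappa_i}{s-a_i'}\quad(i=1,2,3),
\]
with $\kappa_i$ general. Consider a relation $\sum_{i\le j}c_{ij}u_iu_j+\sum c_iu_i+c=0$. The double poles give $c_{ii}=0$. Comparing the residues at $a_i$ and $a_i'$ gives $c_{ij}D_{ij}+c_{ik}D_{ik}=0$ for $\{i,j,k\}=\{1,2,3\}$, where $c_{ji}=c_{ij}$ and $D_{ij}=u_j(a_i)-u_j(a_i')$. Up to sign, this system has determinant
\[
D_{12}D_{23}D_{31}+D_{13}D_{21}D_{32}.
\]
It is not identically zero: when all $\kappa_i=0$, only the factor $D_{12}$ has a pole along $a_1'=a_2$. So the relation is trivial, and $Q=t_0A_0+t_1A_1$ with $A_k\in V$. Then $s_0A_0+s_1A_1=0$ on $\widetilde S$, that is, $A_0\tau_0+A_1\tau_1\in H^0(\K(1))$. Hence $(A_0,A_1)$ is a multiple of $(-t_1,t_0)$ and $Q=0$. Lemma \ref{emb} applies.

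\step{Step 2: a $\p^4$ of conics}
By \eqref{K}, the space $W=H^0(\K(2))\subset V\otimes R_2$ has dimension five and generates $\K(2)$. An element $w\in W$ is a binary quadratic form $w(x)$ depending linearly on $x\in V^*$. These forms cut out $\widetilde S$ in $\p^5\times\p^1$. So, if we put
\[
\rho_x:W\to R_2,\qquad w\mapsto w(x),
\]
the scheme of common zeros of $\rho_x(W)$ is $\nu^{-1}(x)$. It follows that $\rho_x$ has rank two at the smooth points of $S$, and that $\rho_{n_i}(W)=\C b_i$. Let $T=\{t_0=t_1=0\}$; this is a $\p^3$ containing the nodes. For $x\notin S\cup T$ the map $\rho_x$ is onto, because its image has no common zero and contains the multiples of $t_0(x)\tau_1-t_1(x)\tau_0$.

Let $w\in W$ be general and put $P_w=\{x:w(x)=0\}$. The forms $w(n_i)$ are a basis of $R_2$. Hence $P_w$ is a plane, the nodes span a plane disjoint from it, and $P_w\cap T$ is a point.

Write $w=\Delta m_w$, where $m_w$ is a section of the rank two bundle $\OO(H-F)\otimes R_1$. As $w$ varies, these sections generate the bundle over the smooth locus of $S$. Thus $P_w\cap S$, the zero scheme of $m_w$, consists of $(H-F)^2=5$ reduced points. The pairs $(y,[w])$ with $m_w(y)=0$ form a $\p^2$-bundle over the smooth locus. So the five points sweep out a dense subset of $S$, and monodromy permutes them transitively.

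No four of these points are collinear, since $S$ is cut out by cubics. Hence there are at most two collinear triples. By transitivity their number is divisible by five, so there are none. The five points therefore lie on a unique conic $C_w\subset P_w$, which is smooth. Since $\I_S(3)$ is globally generated, it cuts on $C_w$ the five points and a base point free system of degree one. Let
\[
B=\{(x,[w]):x\in C_w\}
\]
be this family, over a dense open subset of $\p(W)=\p^4$.

\step{Step 3: the map $B\to\p^5$ is birational}
We first write down an equation for $C_w$. Substituting $s_k$ for $\tau_k$ in $m_w$ gives a section $h_w\in H^0(\widetilde S,H)$. Choose $z\in V\setminus\langle t_0,t_1\rangle$ vanishing at the three nodes. Then $zh_w$ vanishes at all $y_i,y_i'$, so it descends to an element
\[
f_w\in H^0(S,2H)=S^2V .
\]
The quadric $f_w$ is linear in $w$. It vanishes at the five points, hence on $C_w$. So the points of $B$ satisfy four equations that are linear in $w$:
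\begin{equation}\label{four}
w(x)=0,\qquad f_w(x)=0 .
\end{equation}

We claim that they are independent for general $x$. Otherwise $f_w(x)=\psi_x(w(x))$ for a unique $\psi_x\in R_2^*$, which is regular outside $S\cup T$ and homogeneous of degree one in $x$. As $S\cup T$ has codimension two, $\psi_{jk}=\psi(\tau_j\tau_k)$ is a linear form. For $w=\Delta\gamma\tau_k$ we have $f_w=zt_k$, so
\[
zt_0=t_0\psi_{01}-t_1\psi_{00},\qquad zt_1=t_0\psi_{11}-t_1\psi_{01}.
\]
Then $z\equiv\psi_{01}\equiv-z$ modulo $\langle t_0,t_1\rangle$, contrary to the choice of $z$. Thus at most one point of $B$ lies over a general $x$.

Suppose that the closure $D$ of the image of $B$ is not $\p^5$. The equation $w(x)=0$ defines a $\p^1$-bundle over $\p^5\setminus(S\cup T)$. Since $\dim B=5$, $D$ is a hypersurface and an open subset of $B$ is dense in the restriction of this bundle to $D$. That restriction is reduced, hence so is its general fibre over $\p(W)$. This says that $D$ cuts on $P_w$ exactly the divisor $C_w$, so $D$ is a quadric. It contains $S$, which is swept out by the five points, and this contradicts Step 1. We have proved (i).

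\step{Step 4: the vanishing and the invariants}
The conormal bundle of $\widetilde S$ in $\p^5\times\p^1$ is $\pi^*\K(-H)$. Differentiation along $\p^1$ gives
\[
0\to N^*(H)\to\pi^*\K\to\OO(H-2F)\to0 .
\]
The induced map $\K\to\E(-2)$ is onto, because on a line no proper subspace of $H^0(\OO(1))$ generates $\OO(1)$. Its kernel $\K'$ has rank two and degree $-10$. Serre duality on $\widetilde S$ and on $\p^1$ gives
\[
h^1(N(-3H))=h^1(N^*(H+5F))=h^1(\K'(5))=h^0(\K'(3)).
\]
A section of $\K'(3)$ is an element $\Delta^2G\in V\otimes R_3$ with $G\in H^0(H-2F)\otimes R_1$. By \eqref{div} the coefficients of $G$ vanish at six general points, while $h^0(H-2F)=5$. So $G=0$, which proves (ii).

Formula \eqref{chi} gives $\chi(N)=47$. The points, the gluings and the coordinates of $\p^5$, modulo $\operatorname{Aut}(\widetilde S)$, depend on $12+3+35-6=44=\chi(N)-\delta$ parameters. Finally \eqref{disc} reads $d=3(42-27+8-4+6)-49=26$.
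\end{proof}

\begin{rmk}
The matrix of \eqref{four} has three linear rows and one quadratic row, and its rank is at most two along $S$. By Cramer's rule the map to $\p^4$ is given by quintics singular along $S$, as was found by computer in \cite{RS2}.
\end{rmk}

\section{Rationality of cubics in $\mathcal C_{38}$ via quaternions}

Let $M(x)=x_1M_1+x_2M_2+x_3M_3$ be a general $4\times5$ matrix of linear forms on $\p^2$. Its five maximal minors are a basis of the quartics through ten points $p_1,\dots,p_{10}$, and generate their ideal. By the Hilbert--Burch theorem, ten general points arise in this way \cite[Chapter 3]{Ei}. The blow-up of these points is
\[
S=S_{38}=\{(p,y)\in\p^2\times\p^4:M(p)y=0\}.
\]
Let $L$ be the class of a line and $E=\sum E_i$ the exceptional divisor. The hyperplane class of $\p^4$ restricts to $Y=4L-E$. We put $H=10L-3E$.

\begin{thm}\label{t38}
The line bundle $H$ embeds $S_{38}$ in $\p^5$, and these surfaces satisfy the hypotheses of Theorem \ref{crit} with $d=38$. Hence all cubics in $\mathcal C_{38}$ are rational.
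\end{thm}

\begin{proof}
Let $f_i=0$ be the smooth plane cubic through the nine points other than $p_i$; it misses $p_i$. Its strict transform $F_i$ has class $3L-E+E_i$, so
\[
H\cdot F_i=3,\qquad F_i\cdot F_k=1\ \ (i\ne k),\qquad \textstyle\sum F_i\sim3H .
\]
For a given $i$, choose coordinates with $p_i=(0:0:1)$. Some combination of the rows of $M$ vanishes at $p_i$, and it cannot vanish on a line. So in suitable bases
\begin{equation}\label{block}
M=\begin{pmatrix}x_1\ \ x_2&0\\ *&M'\end{pmatrix},\qquad M'\text{ of size }3\times3 .
\end{equation}
Since $x_1\det M'$ and $x_2\det M'$ are maximal minors of $M$, we may take $f_i=\det M'$.

\step{Step 1: a map to the space of conics}
We take $\p^5$ to be the space of quadratic forms in $\xi=(\xi_1,\xi_2,\xi_3)$. At $(p,y)\in S$ the vectors $M_1y,M_2y,M_3y$ are dependent. They span a two-dimensional space $\Lambda\subset\C^4$, because rank at most one is a condition of codimension six and $y$ varies in $\p^4$. The spaces $\C^4/\Lambda$ form a bundle $Q$ with a resolution
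\[
0\to\OO(-Y-L)\to\OO(-Y)^{\oplus3}\to\OO^{\oplus4}\to Q\to0,
\]
so $c_1(Q)=2Y-L$. Consider
\[
\beta=(M_1,M_2,M_3):\C^5/\C y\to Q^{\oplus3}.
\]
Where $\beta$ is injective, its cokernel $G$ has rank two. The quotient map has components $g_j:Q\to G$ with $\sum g_jM_j=0$, and we set
\[
q(\xi)=\det(\xi_1g_1+\xi_2g_2+\xi_3g_3).
\]

The triples $(M,y,\Lambda)$ with all $M_jy\in\Lambda$ form a vector bundle over $\p^4\times\operatorname{Gr}(2,4)$. Its dimension exceeds that of the space of matrices $M$ by two. On each fibre, $M\mapsto\beta$ is a linear surjection onto the $6\times4$ matrices. Non-injectivity of $\beta$ has codimension three. If $\beta$ is injective and $q=0$, then the $g_j$ span a space of singular $2\times2$ matrices whose images generate $G$, so they have a common kernel $e$. The image of $\beta$ then contains $e^{\oplus3}$, which is a condition of codimension five. Degeneracy of $q$ has codimension one.

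Therefore, for general $M$, $\beta$ is injective and $q\neq0$ at all points of $S$, and $q$ is nondegenerate at a general point. We obtain a morphism $\varphi:S\to\p^5$. Since $c_1(G)=3c_1(Q)-Y$, the class of $\varphi^*\OO(1)$ is $c_1(G)-c_1(Q)=3Y-2L=H$.

\step{Step 2: the embedding}
The class $H-F_1-F_2-F_3=L-E_1-E_2-E_3$ has no cohomology. Adding the three elliptic curves one at a time, we meet line bundles of degrees $1,2,3$ on them. Hence $h^0(H)=6$ and $h^1(H)=0$. Also $\chi(2H)=21$, since $H^2=10$ and $H\cdot K=0$.

A curve contracted by $\varphi$ is disjoint from all the $F_i$, so its class is a nonzero multiple of $3L-E$. Then $\OO_{F_1}(3L-E)$ is torsion, which is false for very general points. As ampleness is open, $H$ is ample for general $M$.

For $l,l'\in\p^2$ write $l\cdot l'$ for the form $(\sum l_j\xi_j)(\sum l_j'\xi_j)$. We claim that
\begin{equation}\label{Fi}
\varphi(F_i)=\{p_i\cdot l:f_i(l)=0\}.
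\end{equation}
Use \eqref{block}, and let $U\subset\C^5$ and $U'\subset\C^4$ be spanned by the last three basis vectors. At a general point of $F_i$ we have $y\in U$ and $\Lambda\subset U'$. Put $e=U'/\Lambda\subset Q$. Since $\beta(U/\C y)$ is a two-dimensional subspace of $e^{\oplus 3}$, all the $g_j$ map $e$ into one line of $G$. So they are simultaneously triangular. If their diagonal entries are $l_j$ on $e$ and $l'_j$ on $Q/e$, then $q=l\cdot l'$. Applied to the first two basis vectors, the relation $\sum g_jM_j=0$ gives $l_1'=l_2'=0$, that is, $l'=p_i$. Applied to $U$ it gives $M(l)U\subset\Lambda$, so $f_i(l)=0$. As $F_i$ is not contracted, \eqref{Fi} follows.

A quadric $\Theta$ containing $\varphi(S)$ contains the planes of the ten cubics \eqref{Fi}. For each $l$ the conic $\Theta(p\cdot l)=0$ thus passes through all the $p_i$, so its equation is zero. Hence $\Theta$ vanishes on the cubic hypersurface of degenerate forms, and $\Theta=0$. In particular $\varphi$ is given by the complete system $|H|$. Lemma \ref{emb} applies, and $h^0(\I_S(3))=56-46=10$.

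\step{Step 3: the cubics through $S$}
Let $\mathbb H$ be the algebra of complex quaternions, that is, of $2\times2$ matrices, with conjugation $\bar u=\tr(u)-u$. For a triple $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ of traceless matrices put
\[
q_\sigma(\xi)=\det\bigl(\textstyle\sum\xi_j\sigma_j\bigr),\qquad \omega(\sigma)=\tr(\sigma_1\sigma_2\sigma_3).
\]
Every quadratic form is some $q_\sigma$, and it is nondegenerate exactly when $\omega(\sigma)\ne0$. By the first fundamental theorem for $SO_3$ \cite[Theorem 2.9.A]{We}, the polynomials in $\sigma$ invariant under simultaneous conjugation by $SL_2$ are generated by $\omega$ and the coefficients of $q_\sigma$. Moreover $\omega^2$ is a constant multiple of the discriminant of $q_\sigma$. So \emph{an invariant of degree $9$ is $\omega$ times a cubic form in $q_\sigma$.}

Substituting $\sigma_j$ for $x_j$ turns $M$ into a $4\times5$ matrix $M(\sigma)$ over $\mathbb H$, or an $8\times10$ matrix over $\C$. When its rank is 8, a basis of its kernel forms a $10\times2$ matrix. We read this as a column $v=(v_1,\dots,v_5)\in\mathbb H^5$, and define $5\times5$ matrices
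\[
\Phi_j=\bigl(\tr(\bar v_a\sigma_jv_b)\bigr)_{a,b},\qquad j=1,2,3 .
\]
They are skew-symmetric because $\bar\sigma_j=-\sigma_j$. The entry $(a,b)$ is bilinear in $\sigma_j$ and in the $2\times2$ minors of $v$ taken from the blocks $v_a,v_b$. Scale $v$ so that its $2\times2$ minors are the complementary signed $8\times8$ minors of $M(\sigma)$. Then the entries of $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ become polynomials of degree 9 in $\sigma$, which vanish where $M(\sigma)$ drops rank. Conjugating $\sigma$ by $u\in SL_2$ replaces $v_a$ by $uv_a$ and leaves $\Phi$ unchanged. Hence
\[
\Phi(\sigma)=\omega(\sigma)\,C(q_\sigma),
\]
where $C$ is a triple of skew-symmetric matrices of cubic forms on $\p^5$. We show that \emph{the entries of $C$ span $H^0(\I_S(3))$.}

At a general point of $S$, write the $g_j$ as $2\times2$ matrices. The quadratic form $\det$ is nondegenerate on their span, hence on its orthogonal complement. So there is an invertible $u$ with $\tr(ug_j)=0$ for all $j$. For $\sigma_j=(ug_j)^{\mathsf T}$ the form $q_\sigma$ is proportional to $q$. Let $r_1,\dots,r_4\in Q=\C^2$ be the images of the basis vectors of $\C^4$. The transpose of the relation $\sum ug_jM_j=0$ reads $(r_1^{\mathsf T},\dots,r_4^{\mathsf T})M(\sigma)=0$. Thus $\Phi(\sigma)=0$ while $\omega(\sigma)\neq0$, and $C$ vanishes on $S$.

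The span of the entries of $C$ does not depend on the bases, so we may use \eqref{block}. The minors of $M(\sigma)$ occurring in $(\Phi_3)_{12}$ contain the last six columns. Hence $(\Phi_3)_{12}$ is $\det M'(\sigma)$ times the analogous expression for the matrix $(\sigma_1\ \sigma_2)$. That expression is an invariant of degree three, so a multiple of $\omega$. It is nonzero, as one sees from the kernel $(\sigma_1^{-1},-\sigma_2^{-1})$. Therefore the span contains a cubic $c_i$ with
\[
c_i(q_\sigma)=\det M'(\sigma).
\]
Taking $\sigma_j=l_j\operatorname{diag}(1,-1)$ gives $c_i(l\cdot l)=f_i(l)^2$. So $c_i(p_k\cdot p_k)\ne0$ exactly when $k=i$. The ten cubics $c_i$ are thus independent, and form a basis of $H^0(\I_S(3))$.

\step{Step 4: the congruence}
Suppose that $\omega(\sigma)\ne0$, that $M(\sigma)$ has rank 8, and that $v_1,\dots,v_5$ span $\mathbb H$. There is then a unique $w\in\p^4$ with
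\[
w_1v_1+\dots+w_5v_5=0 .
\]
The $(r,b)$ entry of $\sum M_j\Phi_j$ is $-\tr\bigl(\bar v_b\,(M(\sigma)v)_r\bigr)$, so the equation $M(\sigma)v=0$ is equivalent to $\sum M_j\Phi_j=0$. Thus $\Phi$ belongs to the vector space
\[
A_w=\Bigl\{(\Psi_1,\Psi_2,\Psi_3)\text{ skew-symmetric}:\ \Psi_jw=0,\ \ \textstyle\sum M_j\Psi_j=0\Bigr\}.
\]
On $\C^5/\C w$ this is a system of 16 linear equations in 18 unknowns, so $\dim A_w\geq2$.

We claim that for general $(M,\sigma)$ the three assumptions hold and $\dim A_w=2$. These conditions are open. Fix
\[
\sigma=(\qi,\qj,\qk),\qquad v=(1,\qi,\qj,\qk,0),\qquad w=(0,0,0,0,1).
\]
The matrices $M$ with $M(\sigma)v=0$ form a vector space. It is enough to find in it one matrix with $M(\sigma)$ of rank 8 and one with $\dim A_w=2$. For the first, take
\[
M(\sigma)=\begin{pmatrix}\qk&\qj&0&0&0\\ \qi&0&\qk&0&0\\ \qj&0&0&\qi&0\\ 0&0&0&0&\qi\end{pmatrix}.
\]
For the second we may ignore the fifth coordinate. Then $\Phi_j=2J_j$, where $J_j$ is the matrix of left multiplication by $\sigma_j$ in the basis $1,\qi,\qj,\qk$. The matrices
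\[
M_1=\operatorname{Id},\qquad M_2=\operatorname{diag}(1,2,3,4),\qquad M_3=M_2J_1-J_2
\]
satisfy $\sum M_jJ_j=0$. Under the trace pairing, a relation among the 16 equations is a $4\times4$ matrix $Z$ with all $ZM_j$ symmetric. The cases $j=1,2$ force $Z=\operatorname{diag}(z_1,\dots,z_4)$. The case $j=3$ gives
\[
z_1+2z_2=3z_3+4z_4=z_1+z_3=z_2+z_4=0,
\]
so $Z=0$. This proves the claim.

For general $M$, let $B$ be the $\p^1$-bundle with fibres $\p(A_w)$ over the nonempty open subset of $\p^4$ where $\dim A_w=2$. If $v$ is used to identify $\C^5/\C w$ with $\mathbb H$, then $\sum\xi_j\Phi_j$ becomes the form $(u,u')\mapsto\tr\bigl(\bar u(\sum\xi_j\sigma_j)u'\bigr)$. Its determinant is a nonzero constant times $q_\sigma(\xi)^2$. So $w$ is the common kernel of the $\Phi_j$, and $[\Phi]$ determines $[q_\sigma]$. Therefore
\[
\p^5\map B,\qquad q\mapsto(w,[C(q)])
\]
is a generically injective rational map between irreducible fivefolds, hence birational. By Step 3 the cubics through $S$ are the linear forms in $C(q)$. They cut the complete system of degree one on $\p(A_w)$, which proves (i).

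\step{Step 5: the vanishing and the invariants}
All $\Ext$ groups are taken on $\p^5$. The group $H^1(N(-3))$ injects into $\Ext^1(\I_S,\OO_S(-3))$. The latter injects into $\Ext^2(\I_S,\I_S(-3))$, because $\Ext^1(\I_S,\OO(-3))=H^4(\I_S(-3))^*=0$. The ideal of $S$ is 3-regular and contains no quadric, so the $k$-th term of its minimal resolution is a sum of copies of $\OO(-3-k)$. Hence $\Ext^2(\I_S,\I_S(-3))=0$ follows from
\[
H^2(\I_S)=H^1(\I_S(1))=H^0(\I_S(2))=0 .
\]
These hold because $h^1(\OO_S)=0$, the embedding is linearly normal, and $S$ lies on no quadric. This proves (ii).

Since $K^2=-1$, formula \eqref{chi} gives $\chi(N)=47$. The ten points modulo $PGL_3$ and the coordinates of $\p^5$ depend on $20-8+35=47$ parameters. Finally \eqref{disc} reads $d=3(60+0-1-13)-100=38$.
\end{proof}

Theorems \ref{t26} and \ref{t38} together give the theorem of the introduction.

\begin{rmk}
This construction was suggested by Mukai's model of a K3 surface of degree 38, as the variety of four-dimensional subspaces of $\C^9$ isotropic for three skew forms \cite{Muk}. A point of that surface puts the forms in the shape
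\[
\begin{pmatrix}0&M_j\\-M_j^{\mathsf T}&*\end{pmatrix},
\]
which is where $M$ comes from. The spaces $A_w$ are modelled on the construction by vector bundles of non-minimal K3 surfaces of degree 12 in $\p^4$ \cite{DES}; such surfaces are related to $\mathcal C_{38}$ in \cite{RS3}. Tens of planes like those spanned by the curves \eqref{Fi} are studied in \cite{DM}. None of these results is used above.
\end{rmk}

\end{document}
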